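# On the classification of simple Lie conformal algebras with a subalgebra of finite corank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conformal analogue of Cartan's classification of simple Lie algebras with a subalgebra of finite codimension. A simple Lie conformal algebra with a proper subalgebra of finite corank is of Cartan type, or is one of $gc_{N,P}$, $oc_{N,P}$, $spc_{N,P}$, or is dense in an algebra from one of three series of evolutionary vector fields: general, Hamiltonian and contact. An algebra of finite growth belongs to one of the first two classes.

## 0. Introduction

A Lie conformal algebra records the commutation relations of a family of chiral fields [K1]. The finite simple ones are $\mathrm{Vir}$ and the current algebras of simple finite-dimensional Lie algebras [DK]. Kac [K2] raised the problem of classifying the infinite simple ones under natural finiteness conditions, such as finite growth or the existence of a finite module.

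Boyallian, Kac and Liberati constructed the algebras $gc_{N,P}$, $oc_{N,P}$ and $spc_{N,P}$. They conjectured that these are, up to conjugation, all the infinite irreducible subalgebras of $gc_N$ [BKL, Conjecture 6.20]. Kolesnikov [Ko] proved the associative counterpart. The Lie conjecture was confirmed in [DeK] for subalgebras normalized by the $sl_2$-part of a Virasoro element, and in [Z] for simple subalgebras containing $\mathrm{Cur}\,sl_2$; see [SX, Sect. 6] for a recent account. However, many simple algebras have no non-trivial finite module. Su and Yue [SY] found such algebras even among graded ones with components of rank one.

For ordinary Lie algebras, a condition that reaches much further is the existence of a proper subalgebra of finite codimension. By Cartan's theorem [C], [G], a simple Lie algebra with this property is finite-dimensional or is dense in one of the algebras of formal vector fields $W_n$, $S_n$, $H_n$, $K_n$.

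The main result of the present paper is the conformal version of this theorem (Theorem 1.8). We assume only that the simple algebra $R$ has a proper subalgebra $R_0$ with $R/R_0$ of finite rank over $\mathbb C[\partial]$. No grading, Virasoro element, finite generation or growth condition is required. Then one of the following holds.

1. The modes of $R$ are dense in a simple linearly compact Lie algebra, or in its algebra of formal currents.
2. $R$ is one of $gc_{N,P}$, $oc_{N,P}$, $spc_{N,P}$.
3. $R$ is dense in an algebra of one of three series (W), (H), (K), built on formal differential functions of $N$ variables.

The series (H) consists of non-degenerate Poisson vertex algebras modulo constants, with a twisting parameter. Their commutative product is thus recovered from the Lie conformal structure and the subalgebra. The series (K) is a contact version of (H). No analogue of $S_n$ appears in the third class.

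As a consequence, among algebras with a proper subalgebra of finite corank, those of finite growth belong to the first two classes (Corollary 6.4). Every simple $\mathbb Z$-graded algebra that is bounded below and has components of finite rank belongs to the first (Corollary 6.5). As in Cartan's theorem, in the first and third classes we identify a completion and do not list its dense simple subalgebras. The finite growth problem without our hypothesis is not settled here (see Conjecture 6.7).

The proof follows Cartan's plan, using the filtration of Weisfeiler [W] and the realization of Guillemin–Sternberg [GS] and Blattner [Bl]. Its linear step is the conjecture of [BKL], which we deduce from Kolesnikov's theorem in Section 2. The operators used there are related to the differentiators of Billig and Futorny [BF], and the extraction of leading coefficients comes from [BKL]. The non-resonance arguments of Sections 5 and 6 resemble the symbolic method for evolution equations [SW].

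## 1. The three classes of algebras

We work over $\mathbb C$ and use the terminology of [K1], [BKL]. A $\mathbb C[\partial]$-module is *finite* if it is finitely generated. The *corank* of a submodule is the rank of the quotient. We write $a_\lambda=\sum_n a_{(n)}\lambda^n/n!$ and call the $a_{(n)}$ the *modes* of $a$. A vector is *invariant* if all modes kill it. Torsion vectors are invariant, and torsion elements of a Lie conformal algebra are central [DK]. Irreducible modules are assumed non-trivial.

Let $V$ be a finite free module and $V^*=\mathrm{Chom}(V,\mathbb C)$. For any module $M$ we identify $\mathrm{Chom}(V,M)$ with $M\otimes V^*$ by
$$(v\otimes w)_\lambda u=w_{\partial+\lambda}(u)\,v. \tag{1.1}$$
This respects the actions of Lie conformal algebras [BKL, Proposition 6.2]. The element $v\otimes w\in gc\,V$ acts on $V^*$ by
$$w'\mapsto -w'_{-\partial-\lambda}(v)\,w. \tag{1.2}$$
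In a basis of $V$, we write $v\otimes w$ as the matrix $v(y)w(x)$. Then $gc\,V=\mathrm{Mat}_N\mathbb C[x,y]$, $\partial=y-x$, and
$$\begin{aligned}a_\lambda u&=a(\partial,\partial+\lambda)\,u(\partial+\lambda),\\ [a_\lambda b]&=a(y,y+\lambda)\,b(y+\lambda,x)-b(y,x-\lambda)\,a(x-\lambda,x).\end{aligned} \tag{1.3}$$

**Lemma 1.4.** *Let $M$ be a module of finite rank over a Lie conformal algebra.*

*(a) The quotient of $M$ by its invariants is finite and free.*

*(b) If $M\ne0$ has no non-zero invariants, it contains an irreducible submodule.*

*Proof.* Fix a $\mathbb C$-basis $v_i$ of $M$. Each $a$ acts by $a_\lambda u=\sum_i w^i_{\partial+\lambda}(u)v_i$ for unique $w^i\in \mathrm{Chom}(M,\mathbb C)$. The invariants are the common kernel of all these functionals. Since the rank is finite, finitely many of them have the same common kernel. This proves (a).

In (b), $M$ is finite, so each $a$ involves finitely many $v_i$. Choose finitely many $a$ with no common non-zero invariant, and let $F$ be the span of the $v_i$ they involve. The leading coefficient of $a_\lambda u$ lies in $F$, so every non-zero submodule meets $F$ non-trivially. An intersection of least dimension generates an irreducible submodule. ∎

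The *annihilation algebra* $L$ of $R$ is spanned by symbols $a_\xi$, bilinear in $a\in R$ and $\xi\in\mathbb C[[t]]$, with
$$(\partial a)_\xi=-a_{\xi'},\qquad [a_\xi,b_\eta]=\sum_j\frac1{j!}(a_{(j)}b)_{\xi^{(j)}\eta}.$$
It acts on every $R$-module, with $a_{t^n}=a_{(n)}$, and it has the derivation $\partial: a_\xi\mapsto -a_{\xi'}$.

**Algebras of Cartan type.** Let $\mathfrak s$ be a simple finite-dimensional Lie algebra or one of $W_n,S_n,H_n,K_n$. Let $\mathfrak L$ be either $\mathfrak s[[t]]$ or, when $\dim\mathfrak s=\infty$, the algebra $\mathfrak s$ itself, written in formal coordinates $t,t_2,\dots,t_n$ such that $\partial/\partial t$ normalizes it.

A simple $R$ is *of Cartan type* if there is a homomorphism $L\to\mathfrak L$ such that $\partial$ corresponds to $-\partial/\partial t$, the modes span a dense subspace, and $a_{(k)}\to0$ as $k\to\infty$. By simplicity, $R$ is then faithfully represented by series $e^{\lambda t}A(\lambda)$ with $A$ independent of $t$. For example, $\mathrm{Vir}$ is generated by $e^{\lambda t}\partial/\partial t$.

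**Classical algebras.** Let $V=\mathbb C[\partial]^N$. The algebras of [BKL, Sect. 6] with $\det P\neq0$, together with their conjugates under changes of basis and shifts $x\mapsto x+\alpha$, are the following subalgebras of $gc\,V$. We call them *classical*.

An algebra of type $gc$ is $V\otimes W$, where $W\subset V^*$ is a submodule of rank $N$.

For the other two types, fix $\chi\in\mathbb C$, $\epsilon=\pm1$ and a polynomial matrix $Q$ with $\det Q\ne0$ and $Q^t(\chi-x)=\epsilon Q(x)$. Define $\beta:V\to V^*$ by
$$\beta(v)_\lambda(u)=v^t(\chi-\lambda)\,Q(\lambda)\,u(\lambda), \tag{1.5}$$
and put $W=\beta(V)$. The algebra is spanned by the elements $u\otimes\beta(v)-\epsilon\, v\otimes\beta(u)$. It is of type $oc$ if $\epsilon=1$ and of type $spc$ if $\epsilon=-1$. By (1.1) and (1.2), $\beta$ commutes with its modes.

**Evolutionary algebras.** Let $\mathcal V_N$ be the completion, with respect to polynomial degree, of $\mathbb C[u_i^{(n)}\mid 1\le i\le N,\ n\ge0]$, with $\partial u_i^{(n)}=u_i^{(n+1)}$. Let $\mathfrak m^k$ consist of the series without terms of degree $<k$, and write $f(0)$ for the constant term. In completed objects, $\lambda$-brackets and $\lambda$-actions are required to be continuous, and polynomial in $\lambda$ modulo each term of the filtration.

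Let $\mathrm{Vect}_N$ be the algebra of conformal derivations of $\mathcal V_N$. Its elements are the derivations $X_\lambda$ with $X_\lambda\partial=(\partial+\lambda)X_\lambda$, and $[X_\lambda Y]_\mu=[X_\lambda,Y_{\mu-\lambda}]$. It is a $\mathcal V_N$-module: if $X_\lambda u_i=\sum_n(\partial+\lambda)^n g_{in}$, then $(fX)_\lambda u_i=\sum_n(\partial+\lambda)^n(fg_{in})$. One has
$$[X_\lambda\, fY]=(X_\lambda f)\,Y+f\,[X_\lambda Y]. \tag{1.6}$$

Let $\theta\in\mathcal V_N$. By analogy with [Ki], a *Jacobi $\lambda$-bracket* is a Lie conformal algebra structure on $\mathcal V_N$, with $\partial+\theta$ in the role of $\partial$, such that
$$\{f_\lambda gh\}=g\{f_\lambda h\}+h\{f_\lambda g\}-gh\{f_\lambda 1\}. \tag{1.7}$$
It is *non-degenerate* if $\det\big(\{u_i{}_\lambda u_j\}(0)\big)\ne0$. The three series are as follows.

- **(W)** Subalgebras of $\mathrm{Vect}_N$ which are generated, as closed modules over $\mathcal V_N$ and $\mathbb C[\partial]$, by elements $X^1,\dots,X^N$ with $\det\big((X^i_\lambda u_j)(0)\big)\ne0$. These are formal Lie\* algebroids in the sense of [BD].
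- **(H)** The algebras $\mathcal V_N/\mathbb C$, for a non-degenerate Jacobi $\lambda$-bracket with $\theta\in\mathbb C$. Here $1$ is torsion, hence central. For $\theta=0$, $\mathcal V_N$ is a Poisson vertex algebra [BDSK].
- **(K)** The algebras $\mathcal V_N$, for a non-degenerate Jacobi $\lambda$-bracket such that $\partial+\theta$ has no eigenvector.

**Theorem 1.8.** *A simple Lie conformal algebra has a proper subalgebra of finite corank if and only if it is*

1. *of Cartan type, or*
2. *isomorphic to $gc_{N,P}$, $oc_{N,P}$ or $spc_{N,P}$ with $\det P\ne0$, or*
3. *isomorphic to a dense subalgebra of an algebra of series* (W), (H) *or* (K).

The proof is completed in Section 6. Each of the three series contains simple dense subalgebras (Remark 6.6).

## 2. Infinite irreducible subalgebras of $gc_N$

We first determine the possible linear parts.

**Theorem 2.1.** *An infinite subalgebra $\mathfrak g\subset gc\,V$ acting irreducibly on a finite free module $V$ is classical.*

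Put $M=V\oplus V^*$ and
$$B=\mathrm{Cend}\,V\oplus\mathrm{Cend}\,V^*=(V\otimes V^*)\oplus(V^*\otimes V)\subset M\otimes M.$$
The flip $\sigma$ is an anti-involution of $B$. By (1.2), an element $a\in\mathfrak g$ acts on $M$ as $a-\sigma a$, and we identify $\mathfrak g$ with its image in $B$. Left and right multiplication by $a\in\mathfrak g$ are then $a_\lambda\otimes1$ and $-1\otimes a_\lambda$. The adjoint action is $a_\lambda\otimes1+1\otimes a_\lambda$. Let $C\subset B$ be the associative subalgebra generated by $\mathfrak g$.

For a polynomial $F(z_1,\dots,z_k)$, let $(a^1\cdots a^k)[F]$ be the operator obtained by replacing each $z_1^{n_1}\cdots z_k^{n_k}$ by $a^1_{(n_1)}\cdots a^k_{(n_k)}$. We use the same notation for tensor products of operators.

On $M$, for fixed $a^1,\dots,a^k$ and large $m$,
$$(a^1\cdots a^k)\big[(z_i-z_j)^mF\big]=0\quad\text{for all } i,j,F. \tag{2.2}$$
Indeed, $a^1_{\lambda_1}\cdots a^k_{\lambda_k}p(\partial)u=p(\partial+\sum_i\lambda_i)\,a^1_{\lambda_1}\cdots a^k_{\lambda_k}u$. For $u$ in a basis of $M$, this is killed by a power of $\partial/\partial\lambda_i-\partial/\partial\lambda_j$ independent of $p$.

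**Lemma 2.3.** *There is a non-zero ideal $I$ of $C$ with $(1-\sigma)I\subset\mathfrak g$.*

*Proof.* For $a,b\in\mathfrak g$, let $Y_m\subset C$ be the span of the elements $(a\otimes b)[F]\,c$ with $c\in\mathfrak g$ and $F$ divisible by $(z_1-z_2)^m$. We first find $a,b$ with $\bigcap_mY_m\ne0$.

Write $a=\sum v_i\otimes w^i$ and $b=\sum \tilde v_j\otimes \tilde w^j$ in $M\otimes M^*$, where each of the families $v_i$, $\tilde v_j$ is linearly independent. Put
$$c_{ij}=(w^i_{\partial_1}\otimes \tilde w^j_{\partial_2})(c)\in\mathbb C[\partial_1,\partial_2],\qquad D_k=d/d\partial_k.$$
By (1.1),
$$(a\otimes b)[F]\,c=\sum_{i,j}\big(F(D_1,D_2)c_{ij}\big)(v_i\otimes \tilde v_j).$$
Suppose that some $(D_1-D_2)^mc_{ij}$ is non-zero. Further differentiation turns all these polynomials into constants, not all zero. Hence $Y_m$ meets the finite-dimensional span of the $v_i\otimes\tilde v_j$ non-trivially. If this happens for every $m$, then $\bigcap Y_m\ne0$.

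Suppose instead that it fails, for some $m$, for each pair $a,b$. The module $M$ has no non-zero invariants, since $V$ is irreducible. So finitely many of the $w^i$, coming from finitely many elements $a$, separate the points of $M$. Then $c\mapsto(c_{ij})$ embeds $\mathfrak g$ in a finite sum of copies of $\ker(D_1-D_2)^m$, for one $m$. This kernel is finite over $\mathbb C[\partial_1+\partial_2]$, a contradiction.

Fix $a,b$ and $0\ne c_0\in\bigcap Y_m$. Take elements $a^1,\dots,a^k=a$ and $b^1,\dots,b^l=b$ of $\mathfrak g$, with variables $z_i$ and $z'_j$, and put
$$\Phi[F]=(a^1\cdots a^k\otimes b^1\cdots b^l)[F].$$
Choose $m$ such that (2.2) holds for all subwords of $a^1\cdots a^kb^1\cdots b^l$, and let $\Pi=\prod_{i,j}(z_i-z'_j)^m$.

Suppose that $\Pi$ divides $F$, and expand $(\mathrm{ad}\,a^1\cdots\mathrm{ad}\,b^l)[F]$. Every term in which some $a^i$ and some $b^j$ act on the same tensor factor vanishes. What remains is $\Phi[F]+\sigma\Phi[F]\sigma$. Since $\sigma=-1$ on $\mathfrak g$, we get
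$$(1-\sigma)\,\Phi[F]\,\mathfrak g\subset\mathfrak g. \tag{2.4}$$
The map $\Phi$ vanishes on the ideal generated by the $(z_i-z_k)^m$ and $(z'_j-z'_l)^m$. Modulo this ideal, $\Pi$ divides $(z_k-z'_l)^{3mkl}$. Thus (2.4) holds for all multiples $F$ of the latter polynomial.

As $c_0\in Y_{3mkl}$, it follows that $(1-\sigma)(\alpha\otimes\alpha')c_0\in\mathfrak g$ for all products $\alpha,\alpha'$ of modes, including empty ones. The $\mathbb C[\partial]$-span of the elements $(\alpha\otimes\alpha')c_0$ is the required ideal. ∎

*Proof of Theorem 2.1.* Let $A\subset\mathrm{Cend}\,V$ be the associative subalgebra generated by $\mathfrak g$. Kolesnikov's theorem [Ko] says that an irreducible subalgebra of $\mathrm{Cend}_N$ is a conjugate of $\mathrm{Cur}_N$ or is one of the simple algebras $\mathrm{Cend}_{N,P}$, $\det P\neq0$. Since $A$ is infinite, it is of the second kind.

The algebra $C$ is a subdirect product of the simple algebras $A$ and $\sigma A$. If $C=A\oplus\sigma A$, then $I$ contains one of the summands, so $\mathfrak g=gc_{N,P}$.

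Otherwise $C$ projects isomorphically onto $A$, and $I=C$. Then $\sigma$ induces an anti-involution of $A$ whose set of anti-fixed points is $\mathfrak g$. By [BKL, Theorem 4.6(d) and (6.15)], any such set is conjugate to an algebra $oc_{N,Q}$ or $spc_{N,Q}$. ∎

**Corollary 2.5.** *An infinite simple Lie conformal algebra with a non-trivial finite module is isomorphic to a classical one.*

*Proof.* The algebra is perfect, so the quotient of the module by its invariants has no non-zero invariants. Apply Lemma 1.4 and Theorem 2.1. ∎

**Lemma 2.6.** *Let $\mathfrak g\subset gc\,V$ be classical.*

*(a) Every linear map from a finite-dimensional subspace $V_1\subset V$ to $V$ is induced by a linear combination of modes. In type $gc$, one may simultaneously prescribe a linear map from a finite-dimensional $W_1\subset W$ to $W$.*

*(b) The following spaces are irreducible under the modes: $\mathrm{Sym}^kW\otimes V$ in type $gc$, and $\mathrm{Sym}^kV$ ($k\ge1$) and $\Lambda^2V$ in the other types. In particular, $\mathfrak g$ is simple.*

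*(c) A linear map $V\to V^*$ commuting with the modes is zero in type $gc$, and is a multiple of $\beta$ otherwise.*

*(d) In every large odd degree there are a monic polynomial $g$ and an element $a_g\in\mathfrak g$ whose zero mode $h_g$ acts as $g(\partial)$ on $V$. It then acts as $-g(-\partial)$ on $V^*$ and as $g(y)-g(x)$ on $\mathfrak g$. The $h_g$ commute in every $\mathfrak g$-module.*

*Proof.* (a) Put $D=d/d\partial$. The Weyl algebra generated by $\partial$ and $D$ acts densely on $\mathbb C[\partial]$, and the $\mathbb C[\partial]$-module $W$ separates the points of $V$. So every linear map $V_1\to\mathbb C[\partial]$ has the form $v\mapsto\sum_jD^{n_j}w^j_\partial(v)$ with $w^j\in W$. Since $D$ is surjective, we may require all $n_j\ge m$, for any given $m$.

Apply this to a functional $\varphi:V_1\to\mathbb C$. Then $\sum_j(u\otimes w^j)_{(n_j)}$ sends $v\in V_1$ to $\varphi(v)u$. If $m$ is large in terms of $u$, $V_1$ and $W_1$, this operator kills $W_1$ by (1.2). Also $(v'\otimes\beta(u))_{(n)}$ kills $V_1$ for all $v'$ and all $n\ge m$. This proves (a), since in type $gc$ the roles of $V$ and $W$ are symmetric.

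Part (b) follows from (a). So does (c), because $V$ is spanned by the images of the modes, and the modes map $V^*$ into $W$.

(d) Choose $p\ne0$ with $p(x)\mathrm{Id}\in V\otimes W$. Let $g$ be proportional to $p(x)p(\chi-x)(2x-\chi)^{2k+1}$, where $\chi=0$ in type $gc$. Take $a_g=g(x)\mathrm{Id}$ in type $gc$, and
$$a_g=\tfrac12\big(g(x)\mathrm{Id}+g(y)Q(y)^{-1}Q(x)\big)$$
otherwise. The actions follow from (1.2) and (1.3). Finally, $h_ga_{\tilde g}\in\partial(V\otimes W)\cap\mathfrak g=\partial\mathfrak g$, so its zero mode $[h_g,h_{\tilde g}]$ vanishes. ∎

We shall use (d) together with the following fact. The power sums of $k$ distinct positive degrees in $k$ variables have non-zero Jacobian. Hence any $k$ polynomials with these leading forms are algebraically independent.

## 3. The filtration defined by a maximal subalgebra

From now on $R$ is simple and has a proper subalgebra of finite corank. If $R$ has finite rank, it is finite by Lemma 1.4(a), hence of Cartan type by [DK]. We therefore assume that $R$ has infinite rank.

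The given subalgebra is then non-zero, so its normalizer is proper. The quotient of $R$ by this normalizer is finite, by Lemma 1.4(a). Hence the normalizer lies in a maximal subalgebra $R_0$, and $E=R/R_0$ is finite. Since $R_0$ is its own normalizer, the $R_0$-module $E$ has no non-zero invariants. So $E$ is free and contains an irreducible submodule $V$.

Let $R_{-1}$ be the preimage of $V$. Following [W], put
$$R_{-i-1}=R_{-i}+[R_{-1},R_{-i}]\quad(i\ge1),\qquad R_{i+1}=\{a\in R_i: [a,R_{-1}]\subset R_i\}\quad(i\ge0),$$
where $[\ ,\ ]$ denotes the span of all coefficients of $\lambda$-brackets. The Jacobi identity gives $[R_i,R_j]\subset R_{i+j}$. By maximality, $R_{-1}$ generates $R$, so $R=R_{-d}$ for some $d$. For the same reason $\bigcap R_i$ is an ideal, hence zero.

Put $\mathfrak g_i=R_i/R_{i+1}$. Then $\mathfrak g_{-1}=V$, and $\mathfrak g_0$ is an irreducible subalgebra of $gc\,V$. The graded algebra is *transitive*: no non-zero element of $\mathfrak g_i$, $i\ge0$, commutes with $V$. In particular, $\mathfrak g_i$ is torsion-free for $i\ge-1$.

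**Proposition 3.1.** *(a) If $\mathfrak g_0$ is finite, then $R$ is of Cartan type.*

*(b) If $\mathfrak g_0$ is infinite, then it is classical, $R=R_{-2}$ and $\dim_{\mathbb C}\mathfrak g_{-2}\le1$. In type $gc$, $\mathfrak g_{-2}=0$.*

Both parts rest on the next lemma.

**Lemma 3.2.** *Let $i\ge-1$, and suppose that $\mathfrak g_i$ and $\mathfrak g_{i-1}$ are finite. Assume that $[V,b]$ is not torsion for any non-zero $b\in\mathfrak g_i$. Then $\mathfrak g_{i+1}$ is finite.*

*Proof.* Let $b_k$ be a basis of $\mathfrak g_i$, and let $u,v$ run through a basis of $V$. For $a\in\mathfrak g_{i+1}$ write $[a_\lambda v]=\sum_kp_{vk}(\lambda,\partial)b_k$. By the Jacobi identity,
$$G:=\sum_kp_{vk}(\lambda,\partial+\mu)[u_\mu b_k]=[a_\lambda[u_\mu v]]-\sum_kp_{uk}(\lambda,-\lambda-\mu)[b_k{}_{\,\lambda+\mu}v].$$
Read this in a basis of $\mathfrak g_{i-1}$ modulo torsion, as an identity of polynomials in $\lambda,\mu,\partial$. Let $D_\mu$, $D_\partial$ be the partial derivatives.

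For some $m$ independent of $a$, the operator $(D_\mu-D_\partial)^m$ kills the first expression for $G$, while $D_\mu^m$ and $D_\partial^m$ kill, respectively, the two terms of the second. The polynomials $(D_\mu-D_\partial)^m$ and $D_\mu^mD_\partial^m$ vanish together only at the origin. Hence the degree of $G$ in $(\mu,\partial)$ is bounded independently of $a$.

By assumption, $b\mapsto([u_\mu b])_u$ is an injective map of free modules, where $\partial$ acts on the target as $\partial+\mu$. Cramer's rule now bounds $\deg_\partial p_{vk}$ independently of $a$. By transitivity, $a\mapsto(p_{vk})$ embeds $\mathfrak g_{i+1}$ in a finite $\mathbb C[\lambda]$-module, with $\partial$ acting as $-\lambda$. ∎

*Proof of Proposition 3.1.* (a) By Lemma 3.2 and induction, all $R/R_i$ are finite. Therefore
$$\hat L=\varprojlim\ \mathbb C[[t]]\otimes_{\mathbb C[\partial]}(R/R_i)$$
is a non-zero linearly compact Lie algebra with a continuous derivation $\partial$. The modes span a dense subspace, and $a_{(k)}\to0$. Since $R$ is perfect, $[\hat L,\hat L]$ is dense.

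If $O$ is a proper open subspace, then $\{\ell\in O:[\ell,O]\subset O\}$ is a proper open subalgebra. Enlarge it to a maximal subalgebra, and factor out the largest ideal contained in the latter. The quotient is a primitive linearly compact Lie algebra.

By Cartan's theorem ([C], [G]; see [BDK, Sect. 6]), such an algebra is finite-dimensional, or is one of the simple algebras $W_n,S_n,H_n,K_n$, or is the extension of $S_n$ or $H_n$ by the Euler field. Moreover, all continuous derivations of these four simple algebras are given by formal vector fields. As $[\hat L,\hat L]$ is dense, we obtain a continuous surjection $\pi:\hat L\to\mathfrak s$, with $\mathfrak s$ as in Section 1.

Suppose that $\ker\pi$ is not $\partial$-invariant. Then $\pi\partial(\ker\pi)$ is a non-zero closed ideal, so it equals $\mathfrak s$. Consider the homomorphism
$$\hat L\to\mathfrak s[[t]],\qquad \ell\mapsto\sum_k\pi\big((-\partial)^k\ell\big)\,t^k/k!.$$
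Its image is closed, and the associated graded algebra of the image contains $\mathfrak s$ and $t\mathfrak s$. It therefore contains all $t^k\mathfrak s$. So the map is onto, and it carries $\partial$ to $-\partial/\partial t$.

If $\ker\pi$ is invariant, then $\partial$ acts on $\mathfrak s$. It preserves no proper open subspace. Indeed, it sends $a_{(k)}$ to $-ka_{(k-1)}$, so it would be both nilpotent and surjective on the quotient. Hence $\mathfrak s$ is infinite-dimensional, and $\partial$ is given by a vector field that does not vanish at the origin. In suitable coordinates this field is $-\partial/\partial t$.

(b) The algebra $\mathfrak g_0$ is classical by Theorem 2.1. The set of $b\in V$ for which $[V,b]$ is torsion is a $\mathfrak g_0$-submodule. It is non-zero by Lemma 3.2 with $i=-1$. Hence $\mathfrak g_{-2}=[V,V]$ is torsion. It follows that $\mathfrak g_{-3}=0$, $R=R_{-2}$ and $[R_0,R]\subset R_{-1}$.

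Thus $E/V$ is torsion, and restriction embeds $E^*$ in $V^*$. For a linear functional $\tau$ on $R/R_{-1}$, define $\psi:V\to E^*$ by
$$\psi(v)_{-\lambda}(e)=\tau[e_\lambda v]. \tag{3.3}$$
By the Jacobi identity, $\psi$ commutes with the modes of $\mathfrak g_0$. It determines $\tau$, since $\mathfrak g_{-2}=[V,V]$. Now apply Lemma 2.6(c). ∎

## 4. Realization by evolutionary vector fields

Until the proof of Theorem 1.8, we assume that $\mathfrak g_0$ is infinite. Let $W\subset V^*$ be as in Section 1, and let $N$ be the rank of $V$. An element of $R_0$ acts on $E$ by an element of $V\otimes E^*$, whose restriction to $V$ is its image in $\mathfrak g_0$. Hence $W\subset E^*$.

**Proposition 4.1.** *There is an embedding $R\subset\mathrm{Vect}_N$ and an identification $\mathfrak m/\mathfrak m^2=W$ with the following properties. For $i\ge0$, $R_i$ consists of the $r$ with $r_\lambda\mathcal V_N\subset\mathfrak m^{i+1}[[\lambda]]$. Moreover, one of the following holds:*

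*(a) $R_1=0$;*

*(b) $\mathfrak g_0$ is of type $gc$, and $\mathfrak g_i=\mathrm{Sym}^{i+1}W\otimes V$ for all $i\ge-1$;*

*(c) $\mathfrak g_0$ is of type $spc$, and $\mathfrak g_i=\mathrm{Sym}^{i+2}V$ for all $i\ge-1$, where $V$ and $W$ are identified by $\beta$.*

We construct $\mathcal V_N$ by coinduction. Pair the annihilation algebra $L$ with $E^*$ by $\langle w,r_\lambda\rangle=w_{-\lambda}(\bar r)$, where $\bar r$ is the class of $r$ in $E$. If $a\in R_0$ acts on $E$ as $\sum v_i\otimes w^i$, then skew-symmetry gives
$$\ell a\equiv-\sum_i\langle w^i,\ell\rangle v_i \pmod{R_0}\qquad(\ell\in L).$$
Therefore the subalgebra $\mathfrak n=\{\ell\in L:\ell R_0\subset R_0\}$ is the annihilator of $W$. It is $\partial$-invariant and contains the modes of $R_0$.

For a finite-dimensional subspace $F\subset R$, let $L(F,m)$ be the span of the $r_\xi$ with $r\in F$ and $\xi\in t^m\mathbb C[[t]]$. Let $F_0$ be spanned by lifts of a basis of $E$. The pairing identifies $L(F_0,0)$, with its $t$-adic topology, with $\mathrm{Hom}_{\mathbb C}(E^*,\mathbb C)$. Hence $L/\mathfrak n=\mathrm{Hom}_{\mathbb C}(W,\mathbb C)$.

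Call a linear functional $f$ on $U(L)$ *local* if, for every $F$ and $k$, there is $m$ such that $f(\ell_1\cdots\ell_k)=0$ whenever all $\ell_i$ lie in $L(F,0)$ and one of them lies in $L(F,m)$. Local functionals form a commutative algebra, under the product dual to the coproduct. Both $L$ and $\partial$ act on it by derivations:
$$(\ell f)(z)=f(z\ell),\qquad(\partial f)(z)=-f(\partial z)\qquad(z\in U(L)).$$

Let $\mathcal V$ be the subalgebra of local functionals vanishing on $\mathfrak nU(L)$. Let $\mathcal V^k$ consist of those that also vanish on products of fewer than $k$ elements of $L$. This filtration is complete. For $f\in\mathcal V^k$, the form $f(\ell_1\cdots\ell_k)$ is a continuous symmetric form on $L/\mathfrak n$. So $\mathcal V^k/\mathcal V^{k+1}$ embeds in $\mathrm{Sym}^kW$.

**Lemma 4.2.** *$\mathrm{gr}\,\mathcal V=\mathrm{Sym}\,W$.*

*Proof.* Dualizing a linear projection $E^*\to W$ gives a projection $s:L\to L$ with kernel $\mathfrak n$ and image in $L(F_0,0)$. For every $F$ and $m$, it maps some $L(F,m')$ into $L(F_0,m)$. Also, for every $F$ there are $F'$ and $c$ such that $[L(F,0),L(F,0)]\subset L(F',0)$ and $[L(F,0),L(F,m+c)]\subset L(F',m)$ for all $m$.

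By the PBW theorem, the symmetrized products of elements of $sL$ span a complement to $\mathfrak nU(L)$. Given $\varphi\in\mathrm{Sym}^jW$, define $f$ to be $\varphi$ on the symmetrized products of length $j$, and zero on the other ones and on $\mathfrak nU(L)$.

Modulo $\mathfrak nU(L)$, the product $\ell_1\cdots\ell_k$ differs from the symmetrized product of $s\ell_1,\dots,s\ell_k$ by a fixed linear combination of products of $k-1$ factors. In each such product, every index $i$ occurs once, as $\ell_i$ or $s\ell_i$, and one factor is a bracket of two of these. By induction on $k$ and the preceding paragraph, $f$ is local. ∎

*Proof of Proposition 4.1.* Lifting a $\mathbb C[\partial]$-basis of $W$ to $\mathcal V^1$ identifies $\mathcal V$ with $\mathcal V_N$. Modulo $\mathfrak nU(L)$, a product of fewer than $k$ elements of $L$ is a combination of such products of elements of $L(F_0,0)$. So locality implies that $r_\lambda f$ is polynomial in $\lambda$ modulo $\mathcal V^k$. We obtain a homomorphism $R\to\mathrm{Vect}_N$.

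If $f\in\mathfrak m$ has class $w\in W$, then $(r_\lambda f)(0)=w_{-\lambda}(\bar r)$. Hence the homomorphism is non-zero, thus injective, and $R_0$ consists of the fields vanishing at the origin. The action of $R_0$ on $\mathfrak m/\mathfrak m^2$ is its action on $W\subset E^*$.

By (1.1), the component of degree $i$ of $\mathrm{gr}\,\mathrm{Vect}_N$ is $\mathrm{Sym}^{i+1}W\otimes W^*$, and $\mathfrak g_0$ acts on it as on a tensor product. A constant field $v\in V\subset W^*$ acts by
$$[v_\lambda(f\otimes e)]=(v_\lambda f)\otimes e. \tag{4.3}$$
The operators $v_\xi$ span all constant-coefficient derivations of $\mathrm{Sym}\,W$. So a homogeneous field of degree $\geq 0$ that commutes with $V$ is zero. The description of $R_i$ follows by induction on $i$.

By (4.3), all $i$-th derivatives of an element of $\mathfrak g_i$ lie in $\mathfrak g_0\subset W\otimes V$. Hence $\mathfrak g_i\subset\mathrm{Sym}^{i+1}W\otimes V$. In types $spc$ and $oc$, these tensors are in addition symmetric, respectively skew, in the last two places. Thus $\mathfrak g_i\subset\mathrm{Sym}^{i+2}V$ in type $spc$, and $\mathfrak g_1=0$ in type $oc$.

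If $\mathfrak g_1=0$, then $R_1=0$ by transitivity. Suppose that $\mathfrak g_1\ne0$. By Lemma 2.6(b), each $\mathfrak g_i$ is zero or is the whole space in (b) or (c). It remains to show that $\mathfrak g_i\ne0$ implies $\mathfrak g_{i+1}\ne0$, for $i\ge1$.

Choose $v\in V$ and $w\in W$ such that $p(\lambda)=w_{-\lambda}(v)$ is non-constant, with $w=\beta(v)$ in type $spc$. This is possible because the form (1.5) is not alternating, and $v$ may be replaced by $\partial v$. For $X=w^2\otimes v\in\mathfrak g_1$ and $Y=w^{i+1}\otimes v\in\mathfrak g_i$ we find
$$[X_\lambda,Y_\mu]w=p(\partial+\lambda+\mu)\Big((i+1)\,w^i\,p(\partial+\lambda)w^2-2w\,p(\partial+\mu)w^{i+1}\Big).$$
Inside the parentheses, the first term depends on $\lambda$ and the second does not. So the result is non-zero. ∎

## 5. The case $R_1=0$

**Proposition 5.1.** *If $R_1=0$, then $R$ is isomorphic to a classical algebra.*

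*Proof.* By Corollary 2.5, it suffices to construct a non-trivial finite $R$-module. We have $R_0=\mathfrak g_0\subset\mathrm{Mat}_N\mathbb C[x,y]$. We shall extend this embedding to $R$, allowing denominators.

The zero modes $h_g$ of Lemma 2.6(d) are commuting $\mathbb C[\partial]$-linear derivations of $R$. They act as $g(y)-g(x)$ on $R_0$. They act as $g(\partial)$ on $E$, because $E$ is free and $E/V$ is torsion. Fix one such polynomial $g_0$ of degree at least $3$, and put
$$\delta(y,x)=g_0(y)-g_0(x)-g_0(y-x),\qquad \iota(r)=\frac{h_{g_0}r-g_0(\partial)r}{\delta(y,x)}.$$
The numerator lies in $R_0$. So $\iota:R\to\mathrm{Mat}_N\mathbb C(x,y)$ is a $\mathbb C[\partial]$-linear map which is the identity on $R_0$ and satisfies $\iota(h_gr)=(g(y)-g(x))\iota(r)$.

We claim that $\iota$ preserves brackets, where the bracket of rational matrices is defined by (1.3). Put
$$\Gamma(r,r')=\iota[r_\lambda r']-[\iota(r)_\lambda\iota(r')]\in\mathrm{Mat}_N\mathbb C(x,y,\lambda).$$
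Applying $\partial$ to the first or second argument multiplies $\Gamma$ by $-\lambda$ or by $y-x+\lambda$. Moreover $\Gamma(R_0,R_0)=0$, and
$$\Gamma(h_gr,r')+\Gamma(r,h_gr')=(g(y)-g(x))\,\Gamma(r,r'). \tag{5.2}$$

Fix $r'$, and recall that $h_gr'\equiv g(\partial)r'$ modulo $R_0$. By (5.2), the map $\Gamma(\cdot,r')$ on $R_0$ turns the operators $\partial$ and $h_g$ into multiplication by
$$-\lambda\qquad\text{and}\qquad g(y)-g(x)-g(y-x+\lambda).$$
The leading forms of these polynomials are power sums in $y$, $-x$ and $x-y-\lambda$. So $-\lambda$ and two of the others are algebraically independent. The corresponding three operators on $R_0$ are polynomials in the two variables $x,y$, hence algebraically dependent. Therefore $\Gamma(R_0,R)=0$. In the same way $\Gamma(R,R_0)=0$.

Now (5.2) reads
$$\big(g(-\lambda)+g(y-x+\lambda)\big)\Gamma=\big(g(y)-g(x)\big)\Gamma,$$
so $\Gamma=0$, as claimed.

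Let $a,b\in\iota(R)$. Then $[a_\lambda b]$ is a polynomial in $\lambda$ over $\mathbb C(x,y)$. By (1.3), its denominator divides
$$\delta(y,y+\lambda)\,\delta(y+\lambda,x)\,\delta(y,x-\lambda)\,\delta(x-\lambda,x).$$
Each irreducible factor of this product that does not involve $\lambda$ depends on $x$ alone or on $y$ alone. Since $R=[R,R]$, there is a polynomial $q\neq0$ such that all matrices in $q(x)q(y)\iota(R)$ are polynomial.

It follows that the poles in $\lambda$ of the two terms of $[a_\lambda b]$ have the forms $c-y$ and $x-c'$, with $c,c'\in\mathbb C$. They cannot cancel. Hence $a(y,z)b(z,x)$ is polynomial in $z$.

Write each element of $\iota(R)$ as $\sum v_i(y)w_i(x)$, with $\mathbb C$-linearly independent columns $v_i$ and $\mathbb C$-linearly independent rows $w_i$. By the last paragraph, $w(z)v(z)$ is a polynomial for every row $w$ and column $v$ that occur. So the $\mathbb C[\partial]$-span of all these columns is an $R$-module under (1.3). It is non-trivial, since it contains $V$. It is finite, since it lies in $q(\partial)^{-1}V$. ∎

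## 6. Lie conformal algebras of series (W), (H) and (K)

**Proposition 6.1.** *In case (b) of Proposition 4.1, the closure of $R$ in $\mathrm{Vect}_N$ belongs to series* (W).

*Proof.* Let $R'$ be the closure of $\mathcal V_NR$. It is a subalgebra by (1.6). Its constant terms are those of $R$, and these form $E$, which equals $V$ by Proposition 3.1(b).

By (4.3), the component of degree $i$ of $\mathrm{gr}\,R'$ lies in $\mathrm{Sym}^{i+1}W\otimes V=\mathfrak g_i$. Thus $R$ is dense in $R'$. Lifts $X^1,\dots,X^N$ of a basis of $V$ generate $R'$ as a closed module, as one sees on $\mathrm{gr}\,R'$. The determinant condition holds because $W$ has rank $N$. ∎

**Proposition 6.2.** *In case (c) of Proposition 4.1, $R$ is dense in an algebra of series* (H) *if $\mathfrak g_{-2}=0$, and of series* (K) *if $\mathfrak g_{-2}\ne0$.*

*Proof.* Suppose first that $\mathfrak g_{-2}=0$, so that $E=V$. Let $\partial$ act on $\mathbb C$ by $\chi$, and put $\omega_\lambda(a,b)=\beta(\bar a)_{\lambda+\chi}(\bar b)$. By (1.5) with $\epsilon=-1$, this form is sesquilinear and skew-symmetric. It is $R_0$-invariant because $\beta$ commutes with the modes. Hence its coboundary
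$$\omega_\lambda(a,[b_\mu c])-\omega_\mu(b,[a_\lambda c])-\omega_{\lambda+\mu}([a_\lambda b],c)$$
vanishes when one argument lies in $R_0$.

The coboundary is also invariant under the zero mode of a lift of $a_g$ to $R_0$. It is therefore killed by the non-zero polynomial $g(-\lambda)+g(-\mu)+g(\lambda+\mu+\chi)$. So $\omega$ is a cocycle. Let $\tilde R=R\oplus\mathbb C$ be the central extension it defines. If $\mathfrak g_{-2}\neq0$, put $\tilde R=R$ instead.

In both cases we have a filtration $\tilde R\supset R_{-1}\supset R_0\supset\cdots$ with $\dim\tilde R/R_{-1}=1$. The algebra $L$ acts on $\tilde R$, and $LR_i\subset R_{i-1}$ for $i\ge0$. Let $\tau$ be a functional with kernel $R_{-1}$. By the definition of $\omega$, or by (3.3) and Lemma 2.6(c), we can normalize $\tau$ so that
$$\tau(\ell r)=\langle\beta(\bar r),\ell\rangle\qquad(r\in R_{-1},\ \ell\in L). \tag{6.3}$$
Consequently $\mathfrak n$ preserves $R_{-1}$. It acts on $\tilde R/R_{-1}$ by a character $\nu$, which vanishes on the modes of $R_0$.

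Let $\mathcal L$ be the space of local functionals on $U(L)$ such that $f(\ell z)=\nu(\ell)f(z)$ for all $\ell\in\mathfrak n$. It is a complete filtered $\mathcal V$-module. As in Section 4, $\mathrm{gr}\,\mathcal L\subset\mathrm{Sym}\,W$. Consider the map of $L$-modules
$$\tilde R\to\mathcal L,\qquad r\mapsto f_r,\qquad f_r(z)=\tau(zr).$$
Here $f_r$ is local, because $L(F,0)$ maps a finite-dimensional subspace of $\tilde R$ into a finite-dimensional one, and some $L(F,m)$ kills it.

This map induces a bijection $\tilde R/R_{-1}\to\mathbb C$ and maps $\mathfrak g_{k-2}\to\mathrm{Sym}^kW$ for $k\geq1$. The latter are injective, by transitivity and (6.3). They commute with the modes of $\mathfrak g_0$, so they are bijective by Lemma 2.6(b). Hence $\mathcal L$ is the completion of $\tilde R$, and $\mathcal L$ is freely generated over $\mathcal V$ by any $e$ with $e(1)=1$.

The bracket of $\tilde R$ extends to $\mathcal L$ by continuity. If $\partial$ acts on $\tilde R/R_{-1}$ by the scalar $c$, then $f_{\partial r}=(\partial+c)f_r$. Define $\theta\in\mathcal V$ by $(\partial+c)e=\theta e$. Under the identification $\mathcal V\to\mathcal L$, $f\mapsto fe$, the operator $\partial$ of $\tilde R$ becomes $\partial+\theta$. The rule
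$$r_\lambda(fe)=(r_\lambda f)e+f\,r_\lambda e$$
gives (1.7), and (6.3) gives non-degeneracy.

If $\mathfrak g_{-2}=0$, take for $e$ the image of the central element. Then $\theta=\chi$, and $R$ is dense in $\mathcal V_N/\mathbb C$. If $\mathfrak g_{-2}\ne0$, the completion of $R$ is torsion-free, since $E,\mathfrak g_0,\mathfrak g_1,\dots$ are. So $\partial+\theta$ has no eigenvector. ∎

*Proof of Theorem 1.8.* Necessity follows from Propositions 3.1, 4.1, 5.1, 6.1 and 6.2.

For the converse we exhibit a proper subalgebra of finite corank. If $R$ is finite, take $0$. For an infinite algebra of Cartan type, take the elements whose modes are tangent to the $t$-axis or, if $\mathfrak L=\mathfrak s[[t]]$, take values in a fixed proper open subalgebra of $\mathfrak s$. For a classical algebra, restrict the vectors of $V$ in its spanning set to $\partial V$. In series (W), take the fields vanishing at the origin. In series (H) and (K), take the elements of $\mathfrak m^2$, which is a subalgebra by (1.7) and skew-symmetry. ∎

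We say that $R$ has *finite growth* if there is $d$ with the following property: for each finite subset, the products of at most $n$ of its elements span a submodule of rank $O(n^d)$.

**Corollary 6.4.** *A simple Lie conformal algebra of finite growth with a proper subalgebra of finite corank is of Cartan type, or is isomorphic to $gc_{N,P}$, $oc_{N,P}$ or $spc_{N,P}$.*

*Proof.* We exclude cases (b) and (c) of Proposition 4.1. Take $0\ne X\in\mathfrak g_k$. It lies in a tensor product of $k+2$ free modules, which is free over $\mathbb C[\partial_1,\dots,\partial_{k+2}]$. On this product, $\partial$ and the $h_g$ act by polynomials whose leading forms are power sums.

Choose $g_1,\dots,g_{k+1}$ of distinct degrees greater than $1$. The elements $h_{g_1}^{j_1}\cdots h_{g_{k+1}}^{j_{k+1}}X$ are then independent over $\mathbb C[\partial]$. So the products of at most $n$ lifts of $X$ and the $a_{g_i}$ span a submodule of rank at least $\binom{n+k}{k+1}$. Since $k$ is arbitrary, $R$ does not have finite growth. ∎

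**Corollary 6.5.** *A simple $\mathbb Z$-graded Lie conformal algebra $R=\bigoplus_{j\ge-d}R(j)$, whose components are $\mathbb C[\partial]$-submodules of finite rank, is of Cartan type.*

*Proof.* We may assume that $R$ has infinite rank. By simplicity it has a non-zero component of negative degree, so $\bigoplus_{j\ge0}R(j)$ is a proper subalgebra of finite corank. Choose $R_0$ containing it. The components $R(j)$ with $j\ge d$ act trivially on $R/R_0$. Thus $\mathfrak g_0$ is a submodule of finite rank in the free module $gc\,V$, hence finite. Apply Proposition 3.1(a). ∎

*Remark 6.6.* (a) The algebra $\bigoplus_k\mathrm{Sym}^kW\otimes V$ is dense in an algebra of series (W). Likewise $\mathrm{Sym}\,V/\mathbb C$, with the Poisson $\lambda$-bracket given by a non-degenerate skew-hermitian matrix $P$, is dense in an algebra of series (H). Both are simple. Indeed, by differentiation (4.3), a non-zero ideal meets $V$. It then contains $V$, and hence all derivatives of all elements.

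(b) Consider the Poisson vertex algebra $\mathbb C[u^{\pm1},u',u'',\dots]$ with $\{u_\lambda u\}=\lambda$, and give each $u^{(n)}$ degree $1$. The elements of degree $2$ form a Lie conformal algebra
$$R=u^2\,\mathbb C[v,v',\dots],\qquad v=u'/u.$$
Its completion at $v=0$ belongs to series (K), with $\theta=2v$ and $\{v_\lambda v\}(0)=-\lambda^3$.

This algebra is simple. Let $f\neq0$ lie in an ideal, and let $u^{(n)}$ be the highest variable occurring in $f$. For $G\neq0$ of degree $1$ and large $m$, the leading coefficient of $\{Gu^{(m)}{}_\lambda f\}$ is $\pm G\,\partial f/\partial u^{(n)}$. Repeating this with $G=u$, we find that the ideal contains $u^2$. It then contains every $Gu$.

By Corollary 6.4, the following statement would extend our classification to all finitely generated simple Lie conformal algebras of linear growth, apart from current algebras.

**Conjecture 6.7.** *A finitely generated simple Lie conformal algebra of linear growth is a current algebra or has a proper subalgebra of finite corank.*
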